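\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Lt}{\widetilde L}
\newcommand{\rr}{\mathfrak r}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Defining relations and homology of the Fibonacci Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find minimal presentations of the Fibonacci Lie algebra, of its just infinite quotient and of the restricted Fibonacci Lie algebra. In every positive characteristic we prove that the analogues of the first two algebras have infinite dimensional homology in each dimension $n\ge2$, that the number of their defining relations grows logarithmically with the degree, and that their finitely presented covers contain non-abelian free subalgebras.
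\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the {\it Fibonacci Lie algebra} $L$. Petrogradsky~\cite{Petr} constructed it in characteristic 2 as a Lie counterpart of the Grigorchuk group, and Shestakov and Zelmanov~\cite{SZ} extended the construction to all positive characteristics. Its structure was investigated in~\cite{PS09,PS13}, and Bartholdi~\cite{Ba15} placed it in a general theory of self-similar and branched Lie algebras.

The relations of the Grigorchuk group are well understood. Lysionok~\cite{Lys} gave a presentation, and Grigorchuk~\cite{Gr99} studied its minimality and computed the Schur multiplier. Every finitely presented cover of this group contains a non-abelian free subgroup~\cite{GH}. For wider classes of self-similar groups see~\cite{Ba03,BGH}.

Less is known for Lie algebras. Petrogradsky and Shestakov~\cite{PS13} found infinitely many relations of the restricted Fibonacci Lie algebra and conjectured that it has no finite presentation. The result closest to ours is due to Kochloukova and Petrogradsky~\cite{KP}: in characteristic 2, neither $L$ nor its just infinite quotient $\Lt$ is finitely presented. Their proof is by contradiction and does not produce a presentation. Bounds on the homology of $L$, and conjectures on its homology and relations, appear in~\cite{Petr24}.

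We now fix the notation. Let $k$ be a field of characteristic $p>0$, let $R=k[t_0,t_1,\ldots]/(t_0^p,t_1^p,\ldots)$ and $\partial_i=\partial/\partial t_i$. The recursion
$$v_i=\partial_i+t_{i-1}^{p-1}v_{i+1},\qquad i\ge1,$$
defines derivations of $R$. They generate the Lie algebras $L=\langle v_1,v_2\rangle$ and $\Lt=\langle\partial_1,v_2\rangle$. For $p=2$ we write $\mathbf L$ for the restricted Lie algebra generated by $v_1,v_2$.

Let $F$ be the free Lie algebra on $x_1,x_2$ and put $x_{n+2}=[x_n,x_{n+1}]$. Commutators are left normed. For $i\in\{1,2\}$ define
\begin{align*}
a_{i,n}&=[x_i,x_n,x_{n-2}], && n\ge i+2,\\
b_{i,n}&=[x_i,x_n,x_n,x_{n-2}], && n\ge i+3,\\
c_{i,n}&=[x_i,x_n,x_n,x_n,x_n], && n\ge i+2.
\end{align*}
Let $\mathcal W$ be the set of commutators $[x_3,y_1,\ldots,y_m]$, $m\ge1$, such that $y_j\in\{x_j,x_{j+1}\}$ for all $j$ and $y_j=x_j$ for at least one $j$.

\medskip\noindent
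{\bf Main Theorem A.} {\it Let $p=2$.

a) The elements $a_{i,n},b_{i,n},c_{i,n}$ form a minimal set of defining relations of $L$ on the generators $v_1,v_2$. Their classes are a basis of $H_2(L,k)$.

b) The elements $[x_1,x_3]$ and $a_{2,n},b_{2,n},c_{2,n}$ form a minimal set of defining relations of $\Lt$ on the generators $\partial_1,v_2$.

c) A minimal set of defining relations of the restricted Lie algebra $\mathbf L$ consists of the powers $x_n^4$ for $n\ge1$, the squares $w^2$ for $w\in\mathcal W$, and all $a_{i,n},b_{i,n}$ except $a_{2,4}$ and $b_{2,5}$. In particular $\mathbf L$ is not finitely presented.}

\medskip\noindent
{\bf Main Theorem B.} {\it Let $p$ be any prime and let $G$ be $L$ or $\Lt$.

a) $H_n(G,k)$ is infinite dimensional for every $n\ge2$. In particular $G$ is not finitely presented.

b) For large $m$, the number of relations of degree at most $m$ in a minimal homogeneous presentation of $G$ lies between two positive constant multiples of $\log m$.

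c) Every finitely presented Lie algebra that maps onto $G$ has a subalgebra of finite codimension that maps onto $F$.}

\medskip
Thus for $p=2$ the defining relations of $L$ have degrees $4,5,5,8,8,8,9,12,12,\ldots$. Part c) of Main Theorem A confirms the conjecture from~\cite{PS13}. The need for infinitely many squares there is a phenomenon already visible in Hochschild's exact sequence~\cite{Ho}; the main work is to decide which Lie relations remain necessary. For odd $p$ we find the growth of the number of relations, but not the relations themselves.

We use the semidirect decomposition of $L$ from~\cite{KP}, and combine it with a transfer map and a computation of invariant bilinear forms. The role of such forms in the second homology of current algebras is known from~\cite{Zu,NW}. The proof of Main Theorem B c) adapts the method of~\cite{GH,BGH}.

\section{Preliminaries on the homology of Lie algebras}

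\subsection{Homology and relations}\label{hopf}
Our reference is~\cite[Ch.~7]{We}. For a Lie algebra $G$ we write $G'=[G,G]$ and $H_n(G)=H_n(G,k)$. This is the homology of the Chevalley--Eilenberg complex $(\wedge^nG,d_n)$. The coinvariants of a $G$-module $V$ are $V_G=V/GV$.

The space $\mathcal E(G)=\wedge^2G/\operatorname{Im}d_3$ is defined by the relations
\begin{equation}\label{jac}
[x,y]\wedge z=x\wedge[y,z]-y\wedge[x,z],
\end{equation}
and $H_2(G)$ is the kernel of the commutator map $\mathcal E(G)\to G$. In $\mathcal E(G)$ we have
\begin{equation}\label{zero}
[x,y]\wedge z=0\quad\text{if $z$ commutes with $x$ and $y$}.
\end{equation}
The adjoint action of $G$ on $H_2(G)$ is trivial.

Let $G=F/\rr$, where $\rr\subseteq F'$ is a graded ideal. Hopf's formula identifies $H_2(G)$ with $\rr/[\rr,F]$; a relation $[x,y]$ corresponds to the wedge of the images of $x$ and $y$. By the graded Nakayama lemma, homogeneous elements form a minimal set of defining relations if and only if they give a basis of $\rr/[\rr,F]$. For restricted Lie algebras the same holds after factoring out also the span $\rr^{[p]}$ of the $p$-th powers of elements of $\rr$.

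\subsection{Extensions and current algebras}
The first lemma records two standard consequences of the Hochschild--Serre spectral sequence. We call a linear map an {\it almost isomorphism} if its kernel and cokernel are finite dimensional.

\begin{lemma}\label{HS}
a) If $G=N\rtimes kx$, then there is an exact sequence
$$0\to H_n(N)_x\to H_n(G)\to H_{n-1}(N)^x\to0.$$
If a cycle $z\in\wedge^{n-1}N$ is annihilated by $x$, then $x\wedge z$ maps to the class of $\pm z$.

b) If $N$ is an ideal of $G$ and $\dim G/N'<\infty$, then $H_2(N)_G\to H_2(G)$ is an almost isomorphism.
\end{lemma}

A bilinear map $\beta$ on an ideal of $G$ is {\it $G$-invariant} if $\beta([x,z],y)=\beta(x,[z,y])$ for all $z\in G$. The next lemma is a weak form of the results in~\cite{Zu,NW}.

\begin{lemma}\label{current}
Let $p$ be odd, let $B$ be a finite dimensional commutative unital algebra, and let $N$ be a Lie algebra with $\dim(N\otimes N)_N<\infty$. Then $fx\wedge gy\mapsto fg\otimes(x\wedge y)$ induces a surjection $H_2(B\otimes N)\to B\otimes H_2(N)$ with finite dimensional kernel.
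\end{lemma}

\begin{proof}
For $f,g\in B$ the map $(x,y)\mapsto fx\wedge gy-x\wedge fgy$ takes values in $H_2(B\otimes N)$, so it is $N$-invariant. Hence the span $Y$ of the values of all these maps is finite dimensional. Modulo $Y$, the expression $x\wedge fy$ is skew-symmetric in $x,y$ and respects~\eqref{jac}. It therefore defines a map $B\otimes\mathcal E(N)\to\mathcal E(B\otimes N)/Y$ inverse to the given one. Both maps are compatible with the commutator maps.
\end{proof}

\section{Properties of $L$ and $\Lt$}

\subsection{Gradings and the shift}
Give $\partial_i$ the bidegree $\delta_i$ and $t_i$ the bidegree $-\delta_i$, where $\delta_1=(1,0)$, $\delta_2=(0,1)$ and $\delta_{i+1}=\delta_i+(p-1)\delta_{i-1}$. Then $v_i$ has bidegree $\delta_i$, so $L$ and $\Lt$ are graded by the multidegree in their generators. An element of bidegree $(i,j)$ has {\it degree} $i+j$ and {\it weight} $i+\lambda j$, where $\lambda>1$ satisfies $\lambda^2=\lambda+p-1$.

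The {\it shift} $\tau$ raises the indices of all $t_i,\partial_i,v_i$ by one. If $x$ has bidegree $(i,j)$ and $0\le l\le p-1$, then $t_1^l\tau x$ has bidegree $((p-1)j-l,i+j)$. Hence
\begin{equation}\label{weight}
\wt(t_1^l\tau x)-\lambda\ge\lambda(\wt x-\lambda),\quad\text{with equality for }l=p-1.
\end{equation}

Let $O_m$ be the subalgebra of $R$ generated by $t_1,\ldots,t_m$. Put $\theta_m=(t_1\cdots t_m)^{p-1}$ and $\epsilon=t_0^{p-1}$. Since $v_1=\partial_1+\epsilon v_2$ and $v_2=\tau\partial_1+t_1^{p-1}\tau v_2$, we have
\begin{equation}\label{embed}
L\subseteq\Lt\oplus\epsilon\Lt,\qquad \Lt\subseteq O_1\tau\Lt\rtimes k\partial_1,
\end{equation}
where $O_1\tau\Lt\cong O_1\otimes\Lt$. Setting $\epsilon=0$ gives an epimorphism $\pi:L\to\Lt$. Expanding the $p$-th power gives
\begin{equation}\label{power}
v_i^p=t_{i-1}^{p-1}(\ad\partial_i)^{p-1}v_{i+1}=-t_{i-1}^{p-1}v_{i+2},\qquad v_i^{2p}=0.
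\end{equation}

Let $M$ be the ideal of $\Lt$ generated by $v_2$, and let $K=M'$. As a Lie algebra, $M$ is generated by the $(\ad\partial_1)^iv_2$, that is, by $v_2$ and $t_1^lv_3$ with $0\le l\le p-2$. These elements and $\partial_1$ give a basis of $\Lt/K$. The ideal $K$ is the sum of the components of bidegree $(i,j)$ with $j\ge2$.

\subsection{The basis in characteristic two}
Let $p=2$. By~\cite{Petr,PS09} (see also~\cite{Petr24}), $L$ has a basis of {\it monomials}
$$t_0^{z_0}\cdots t_{n-4}^{z_{n-4}}v_n,\qquad n\ge1,\quad z_j\in\{0,1\},$$
and
$$[v_i,v_j]=t_{i-1}\cdots t_{j-3}v_{j+1}\quad\text{for }i<j.$$
Adding the squares $v_n^2=t_{n-1}v_{n+2}$ gives a basis of $\mathbf L$. By the commutator formula, $F\to L$ maps $x_n$ to $v_n$ and maps $\mathcal W$ bijectively onto the remaining monomials. The latter have square zero.

Put $L_j=\tau^jL=\langle v_{j+1},v_{j+2}\rangle$. The basis shows that
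\begin{equation}\label{der}
L'=kv_3\oplus L_1'\oplus t_0L_1',\qquad L=(L_1\oplus t_0L_1')\rtimes kv_1.
\end{equation}
Also $M=L_1$ and $K=L_1'$. The derivation $D=\ad\partial_0$ of $L$ sends $v_1$ to $v_2$, kills $L_1$, and sends $t_0y$ to $y$ for $y\in L_1'$. The shift identifies $L\rtimes kD$ with $\Lt$.

We write $\partial_jx$ for $[\partial_j,x]$. Commutators are computed from the rule
$$[v_j,gx]=g\,\partial_jx+g\,t_{j-1}[v_{j+1},x],\qquad x\in L_j,\quad g\text{ a polynomial in }t_0,\ldots,t_{j-1}.$$
In particular, for $n\ge j+2$, a monomial $gv_n$ that contains $t_{j-1}$ but not $t_j$ commutes with $v_j$.

\subsection{Ideals of finite codimension}
Let $p$ be arbitrary again. We call a graded ideal of $\Lt$ of finite codimension {\it cofinite}. Put $P_m=O_m\tau^mK$. The arguments in Lemmas~\ref{branch} and~\ref{lift} are close to those of~\cite[Section 3]{Ba15}.

\begin{lemma}\label{branch}
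a) $t_1^l\tau M\subseteq M$ for $0\le l\le p-2$, and $P_1\subseteq K$.

b) The $P_m$ form a descending chain of cofinite ideals. Every cofinite ideal contains some $P_m$.

c) If $N$ is cofinite, then so is $N'$.

d) An ideal of $\Lt$ that contains $\theta_m\tau^mK$ contains $P_m$.
\end{lemma}

\begin{proof}
a) For $p=2$ use the basis. Let $p$ be odd. For $1\le l\le p-2$ we have
$$t_1^l(\ad\partial_2)^iv_3=(\ad v_2)^i(t_1^lv_3)\in M.$$
Applying $\ad\partial_1$ gives the same inclusion for $l=0$. The elements $(\ad\partial_2)^iv_3$ generate $\tau M$, so $t_1^l\tau M\subseteq M$. Taking commutators gives $t_1^l\tau K\subseteq K$ for $l\le2p-4$, and $2p-4\ge p-1$.

b) We have $P_{m+1}=O_1\tau P_m$, so the first claim follows by induction from a) and~\eqref{embed}. By~\eqref{weight}, the least weight occurring in $P_m$ tends to infinity. This gives the second claim.

c) By~\eqref{power} our basis of $\Lt/K$ consists of nilpotent operators, so these elements are ad-nilpotent. The $\Lt/K$-module $K/K'$ is generated by its finite dimensional part with $j=2$. By the Poincar\'e--Birkhoff--Witt theorem it is finite dimensional. If $N\supseteq P_m$, then $N'$ contains $O_m\tau^mK'$, which is cofinite.

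d) For an ideal $I$ put $I^\flat=\{x\in K\mid t_1^{p-1}\tau x\in I\}$. The elements $v_2,v_3\in\Lt$ act on $t_1^{p-1}\tau\Lt$ as $\tau\partial_1,\tau v_2$, so $I^\flat$ is an ideal of $\Lt$. Applying $\ad\partial_1$ gives $O_1\tau I^\flat\subseteq I$. Now use induction on $m$.
\end{proof}

\begin{lemma}\label{lift}
There is a cofinite ideal $N$ of $\Lt$ such that $N\oplus\epsilon N\subseteq L$.
\end{lemma}

\begin{proof}
The set $I=\{x\in\Lt\mid\epsilon x\in L\}$ is a graded ideal of $\Lt$. Put $y=[\partial_1,v_2]$. By~\eqref{power},
$$(\ad v_1)^pv_2=\epsilon[v_2,v_3]=\epsilon\,\tau y.$$
So $\tau y\in I$, whence $[y,K]\subseteq I^\flat$. The ideal $\{z\in\Lt\mid[z,K]\subseteq I^\flat\}$ contains $y$, hence contains $\Lt'\supseteq K$. Thus $K'\subseteq I^\flat$, and $I\supseteq O_1\tau K'$ is cofinite.

Any $x,z\in I$ have preimages under $\pi$, and the commutator of these preimages lies in $[x,z]+\epsilon I$. Hence $I'\subseteq L$, and we take $N=I'$.
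\end{proof}

\begin{lemma}\label{finforms}
If $N$ is cofinite, then $(N\otimes N)_N$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $\beta$ be an $N$-invariant bilinear map on $N$, and let $Q\subseteq N$ be cofinite. The values of $\beta$ on $N\times Q'$ and $Q'\times N$ lie in the span of $\beta(Q,Q)$, and $Q'$ is cofinite. So the values of $\beta$ span a finite dimensional space as soon as its values on $Q\times Q$ do.

Suppose first that $\beta$ is an $\Lt$-invariant map on $K$. Let $\mathfrak m$ be the maximal ideal of $O_4$ and let $y\in\theta_4\tau^4K$. Since $y$ commutes with $\mathfrak m\tau^4K$, we get $\beta(\mathfrak m\tau^4K',y)=0$. For $x\in\tau^4K'$ we have $[v_4,t_4x]\equiv x$ modulo $\mathfrak m\tau^4K'$. As $v_4\in K$, it follows that
$$\beta(x,y)=\beta([v_4,t_4x],y)=\beta(v_4,[t_4x,y])=0.$$
Hence $\beta(P_4',y)=0$. The elements $y\in K$ with this property form an ideal, so $\beta(P_4',P_4)=0$ by Lemma~\ref{branch} d). Taking $Q=P_4'$, we see that $(K\otimes K)_{\Lt}$ is finite dimensional.

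The graded $\Lt/K$-module $(K\otimes K)_K$ is therefore finitely generated. It is finite dimensional by the argument of Lemma~\ref{branch} c).

In the general case take $Q=P_m\subseteq N$. For $f,g\in O_m$ the map $(x,y)\mapsto\beta(f\tau^mx,g\tau^my)$ on $K$ is $K$-invariant. So $\beta(Q,Q)$ spans a finite dimensional space.
\end{proof}

\subsection{A transfer map}
For $f\in O_1$ let $\int f$ be the coefficient of $t_1^{p-1}$. Define a linear map from $\wedge^n(O_1\tau\Lt\rtimes k\partial_1)$ to $\wedge^n\Lt$ by
$$T(f_1\tau y_1\wedge\ldots\wedge f_n\tau y_n)=\Big(\int f_1\cdots f_n\Big)\,y_1\wedge\ldots\wedge y_n,\qquad T(\partial_1\wedge\xi)=0.$$
It commutes with the differentials because $\int\partial_1f=0$. By~\eqref{embed} it restricts to $\wedge^n\Lt$ and induces an endomorphism $T$ of $H_n(\Lt)$ for $n\ge2$.

The map $T$ sends weight $\lambda+\lambda s$ to weight $\lambda+s$. For $y_j\in K$ and $f_j\in O_m$, induction gives
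\begin{equation}\label{iterate}
T^m(f_1\tau^my_1\wedge\ldots\wedge f_n\tau^my_n)=\mu\,y_1\wedge\ldots\wedge y_n,
\end{equation}
where $\mu$ is the coefficient of $\theta_m$ in $f_1\cdots f_n$.

\section{The relations in characteristic two}

In this section $p=2$. Unless stated otherwise, wedges of two elements are taken in $\mathcal E(L)$. We have
\begin{gather*}
[v_1,v_n]=t_0\cdots t_{n-3}v_{n+1},\qquad [v_1,v_n,v_n]=t_0\cdots t_{n-3}v_{n+2},\\
[v_1,v_n,v_n,v_n]=t_0\cdots t_{n-3}t_{n-1}v_{n+3}.
\end{gather*}
The first two monomials commute with $v_{n-2}$, and the third commutes with $v_n$. The same holds with $v_2$ in place of $v_1$ and $t_0$ deleted. So $a_{i,n},b_{i,n},c_{i,n}$ are relations of $L$, and we use the same symbols for their classes in $H_2(L)$. The first class in each family is
$$a_{1,3}=t_0v_4\wedge v_1,\qquad b_{1,4}=t_0t_1v_6\wedge v_2,\qquad c_{1,3}=t_0t_2v_6\wedge v_3.$$

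\begin{lemma}\label{forms}
The values of an $L$-invariant bilinear map $\beta$ on $L'$ are linear combinations of the $\beta(v_3,x)$ with $x$ in
$$X=\{v_3,\ v_4,\ t_0v_4,\ t_1v_5,\ t_0t_1v_5,\ t_1v_6,\ t_0t_1v_6\}.$$
\end{lemma}

\begin{proof}
Let $j\ge3$ and $g=ht_{j-1}$, where $h$ is a product of some of $t_0,\ldots,t_{j-2}$. We claim that
\begin{equation}\label{claim}
\beta(v_j,gL_j')=0.
\end{equation}
Put $U=kv_{j+3}\oplus L_{j+1}'$, so that $L_j'=U\oplus t_jL_{j+1}'$. By invariance, $\beta(v_j,\cdot)$ kills $[z,L']$ whenever $z\in L$ commutes with $v_j$.

Take $z=v_j$. Since $gv_{j+3}=[v_j,hv_{j+2}]$ and $gy=[v_j,gt_jy]$ for $y\in L_{j+1}'$, we get $\beta(v_j,gU)=0$.

Next take $z=gu$ with $u\in U$. We have
$$[gu,v_{j+1}]=g\,\partial_{j+1}u+gt_j[v_{j+2},u],\qquad[gu,t_jy]=gt_j[u,y]\quad(y\in L_{j+1}'),$$
and $\partial_{j+1}u\in U$. Since $[v_{j+2},U]+[U,L_{j+1}']=L_{j+1}'$, the claim follows.

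The $L$-module $L'$ is generated by $v_3$. So it suffices to show that $\phi=\beta(v_3,\cdot)$ vanishes on the monomials of $L'$ outside $X$. By~\eqref{claim} it vanishes on those containing $t_2$. Let $h\in\{1,t_0,t_1,t_0t_1\}$ and $y\in L_4'$. Then
$$[v_3,ht_3y]=hy+ht_2t_3\,\partial_4y,\qquad [v_2,ht_2t_3y]=ht_3y+ht_1t_2y.$$
The first equality gives $\phi(hy)=0$. The second, with~\eqref{claim} for $j=4$, gives $\phi(ht_3y)=\beta(v_4,ht_2t_3y)=0$.

There remain $hv_5$ and $hv_6$ with $h\in\{1,t_0\}$. For these,
\begin{gather*}
\phi(hv_5)=\phi([v_3,hv_4])=0,\\
\phi(hv_6)=\phi([v_1,ht_1v_6])=\beta(t_0v_4,[v_4,ht_1v_5])=0.\qedhere
\end{gather*}
\end{proof}

\noindent
{\bf Definition.} {\it Let $E\subseteq H_2(L)$ be the span of all classes $t_0x\wedge t_0y$ and $q(x)=x\wedge t_0x$ with $x,y\in L_1'$.}

\begin{lemma}\label{E}
The space $E$ is spanned by $b_{1,4}$ and $c_{1,3}$. Moreover,
$$b_{1,4}=t_1v_5\wedge t_0t_1v_5,\qquad c_{1,3}=t_0v_5\wedge t_0t_1v_5,\qquad Dc_{1,3}=0.$$
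\end{lemma}

\begin{proof}
1. The map $(x,y)\mapsto t_0\tau x\wedge t_0\tau y$ on $L'$ is $L$-invariant, because $L_1$ acts trivially on $H_2(L)$. By Lemma~\ref{forms} its values are spanned by the $e\wedge t_0x$, where $e=t_0v_4=[v_1,v_3]$ and
$$x\in\{v_4,\ v_5,\ t_1v_5,\ t_2v_6,\ t_1t_2v_6,\ t_2v_7,\ t_1t_2v_7\}.$$
The element $e$ commutes with $v_1$, $v_4$ and $t_0L_1'$. We have $t_0t_1v_5=[v_1,v_4]$, and $t_0y=[v_1,t_0t_1y]$ for $y\in L_2'$. So~\eqref{zero} gives $e\wedge t_0t_1v_5=0$ and $e\wedge t_0L_2'=0$. Only $x=t_1t_2v_7$ and $x=t_1t_2v_6$ are left.

The monomial $u=t_0t_2t_3v_7$ commutes with $e,v_1,v_4$, and $[v_2,u]=t_0t_3v_7+t_0t_1t_2v_7$. Therefore
$$e\wedge t_0t_1t_2v_7=e\wedge[v_2,u]=[e,v_2]\wedge u=[v_1,v_4]\wedge u=0.$$
Using $t_0v_5=[v_3,e]$, then $e=[v_1,v_3]$, in~\eqref{jac}, we get
$$t_0v_5\wedge t_0t_1v_5=e\wedge t_0t_1t_2v_6=v_3\wedge t_0t_2v_6=c_{1,3}.$$
Thus the classes $t_0x\wedge t_0y$ span $kc_{1,3}$. Furthermore,
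$$Dc_{1,3}=v_5\wedge t_0t_1v_5+t_0v_5\wedge t_1v_5=v_1\cdot q(t_1v_5)=0.$$

2. By part 1, $q(x+y)+q(x)+q(y)=D(t_0x\wedge t_0y)=0$. So it suffices to compute $q$ on $v_4$, on $y$ and on $t_1y$, where $y$ is a monomial in $L_2'$. First,
$$q(v_4)=[v_2,v_3]\wedge e=v_2\wedge t_0v_5+v_3\wedge t_0t_1v_5=v_1\cdot(v_2\wedge t_0t_1v_5)=0.$$
Next, $t_0y$ commutes with $v_1$ and $t_1y$. Hence
$$0=[v_1,t_1y]\wedge t_0y=q(y)+t_0t_1\partial_2y\wedge t_0y,$$
and $q(y)\in kc_{1,3}$.

Finally, the map $\gamma(x,x')=t_1\tau^2x\wedge t_0t_1\tau^2x'$ on $L'$ is $L$-invariant, and $q(t_1\tau^2x)=\gamma(x,x)$. By Lemma~\ref{forms}, $(L'\otimes L')_L$ is concentrated in the bidegrees
$$(2,2),\ (2,3),\ (3,2),\ (2,4),\ (3,3),\ (3,6),\ (4,5).$$
So a monomial $x$ with $\gamma(x,x)\ne0$ has bidegree $(1,1)$ or $(1,2)$, and $x$ is $v_3$ or $v_4$. In these two cases~\eqref{jac} and~\eqref{zero} give
\begin{gather*}
q(t_1v_5)=[v_2,v_4]\wedge t_0t_1v_5=v_2\wedge t_0t_1v_6=b_{1,4},\\
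q(t_1v_6)=[v_2,t_1t_2v_6]\wedge t_0t_1v_6=0.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{rec}
The rule $\sum y_j\wedge y_j'\mapsto\sum\tau y_j\wedge t_0\tau y_j'$, where $y_j\in L$ and $y_j'\in L'$, defines a linear map $\sigma:H_2(L)\to H_2(L)/E$. We have
$$H_2(L)/E=ka_{1,3}+\tau H_2(L)+\sigma H_2(L).$$
Both $\sigma$ and $\tau$ send $DH_2(L)$ to zero in $H_2(L)/E$.
\end{lemma}

\begin{proof}
Since $\dim L/L'=2$ and $[v_1,v_2]\notin[L,L']$, every 2-cycle lies in $L\wedge L'$, and $\wedge^3L=L\wedge L\wedge L'$. Hence the kernel of $L\otimes L'\to\mathcal E(L)$ is spanned by the tensors
$$y\otimes y\quad(y\in L'),\qquad [x,y]\otimes z+x\otimes[y,z]+y\otimes[x,z]\quad(x,y\in L,\ z\in L').$$
The rule sends the former into $E$ and the latter to zero. So $\sigma$ is well defined.

Put $N=L_1\oplus t_0L_1'$. The space $N/N'$ has basis $v_2,v_3,t_0v_4$, on which $v_1$ acts by $v_2\mapsto v_3\mapsto t_0v_4\mapsto0$. By~\eqref{der} and Lemma~\ref{HS} a), $H_2(L)$ is spanned by $a_{1,3}$ and the cycles in $\wedge^2N$. Such a cycle is a sum of cycles of degree $0$, $1$ and $2$ in $t_0$. These represent elements of $\tau H_2(L)$, $\sigma H_2(L)$ and $E$, respectively.

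For $x\in L$ and $y\in L'$ we have
\begin{equation}\label{v1}
[v_1,\tau x]=\tau Dx+t_0\tau[v_1,x],\qquad[v_1,t_0\tau y]=t_0\tau Dy.
\end{equation}
Let $z\in H_2(L)$. Since $v_1$ acts trivially on $H_2(L)$, modulo $E$ we obtain
$$0=v_1\cdot\sigma z=\sigma Dz,\qquad0=v_1\cdot\tau z=\tau Dz+\sigma(v_1\cdot z)=\tau Dz.\qedhere$$
\end{proof}

\begin{lemma}\label{seeds}
None of $a_{1,3},b_{1,4},c_{1,3}$ lies in $\tau H_2(L)$.
\end{lemma}

\begin{proof}
We exhibit three cocycles. Each takes the value 1 on the wedges listed for it and 0 on all other wedges of two monomials:
\begin{align*}
\omega_a:&\quad v_1\wedge t_0v_4;\\
\omega_b:&\quad B_1=v_1\wedge t_1v_6,\quad B_2=v_2\wedge t_0t_1v_6,\quad B_3=t_1v_5\wedge t_0t_1v_5;\\
\omega_c:&\quad C_1=v_1\wedge t_0v_6,\quad C_2=v_3\wedge t_0t_2v_6,\\
&\quad C_3=t_0v_4\wedge t_0t_1t_2v_6,\quad C_4=t_0v_5\wedge t_0t_1v_5.
\end{align*}
Here the wedges are taken in $\wedge^2L$, and their bidegrees are $(3,1)$, $(3,5)$ and $(5,4)$. The monomials of degree at most 8 are
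$$\begin{array}{cccccccccc}
v_1&v_2&v_3&v_4&t_1v_5&v_5&t_1t_2v_6&t_1v_6&t_2v_6&v_6\\
(1,0)&(0,1)&(1,1)&(1,2)&(1,3)&(2,3)&(2,4)&(2,5)&(3,4)&(3,5)
\end{array}$$
and the multiples of the last seven by $t_0$, which has bidegree $(1,-1)$.

Thus $\wedge^3L$ is zero in bidegree $(3,1)$. In bidegree $(3,5)$ it has five basis elements, with boundaries
\begin{align*}
v_1\wedge v_2\wedge t_1t_2v_6&\mapsto B_1+B_2+v_2\wedge t_2v_6+v_3\wedge t_1t_2v_6,\\
v_1\wedge v_4\wedge t_1v_5&\mapsto B_1+B_3+v_4\wedge v_5,\\
v_2\wedge v_3\wedge v_5&\mapsto v_4\wedge v_5+v_2\wedge t_2v_6+v_3\wedge t_1t_2v_6,\\
v_2\wedge t_0v_4\wedge t_1v_5&\mapsto B_2+B_3,\\
v_2\wedge v_4\wedge t_0t_1v_5&\mapsto B_2+B_3.
\end{align*}
In bidegree $(5,4)$ it has six basis elements, with boundaries
\begin{align*}
v_1\wedge v_2\wedge t_0t_2v_6&\mapsto C_1+C_2,& v_1\wedge v_3\wedge t_0t_1t_2v_6&\mapsto C_2+C_3,\\
v_1\wedge t_0v_4\wedge v_5&\mapsto C_1+C_3,& v_1\wedge v_4\wedge t_0v_5&\mapsto C_1+C_4,\\
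v_2\wedge t_0v_4\wedge t_0v_5&\mapsto C_3+C_4,& v_3\wedge t_0v_4\wedge t_0t_1v_5&\mapsto C_3+C_4.
\end{align*}
So $\omega_a,\omega_b,\omega_c$ are cocycles. They vanish on $\wedge^2L_1$ and take the value 1 on $a_{1,3},b_{1,4},c_{1,3}$, respectively.
\end{proof}

\medskip\noindent
{\bf Proof of Main Theorem A.} The letter $z$ stands for any of $a,b,c$.

\medskip
Step 1. {\it The classes $z_{i,n}$ span $H_2(L)$.} The formulas at the beginning of this section give
\begin{equation}\label{family}
\sigma z_{1,n}=z_{1,n+1},\qquad\tau z_{1,n}=z_{2,n+1}=Dz_{1,n+1}.
\end{equation}
By Lemma~\ref{rec}, $\sigma z_{2,n}$ and $\tau z_{2,n}$ vanish modulo $E$. The span $V$ of all $z_{i,n}$ contains $E$ by Lemma~\ref{E}. Hence it contains $a_{1,3}$ and is invariant under $\sigma$ and $\tau$. Both maps raise the degree, so Lemma~\ref{rec} and induction on the degree give $V=H_2(L)$.

\medskip
Step 2. {\it Proof of b).} We have $Da_{1,3}=d_3(v_1\wedge v_2\wedge v_3)=0$. Applying $D$ to any other $z_{i,n}$ gives a cycle in $\wedge^2L_1$. Thus $DH_2(L)\subseteq\tau H_2(L)$. By Lemma~\ref{HS} a) for $\Lt=L_1\rtimes k\partial_1$, there is an exact sequence
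$$0\to H_2(L)_D\stackrel{\tau}{\longrightarrow}H_2(\Lt)\to kv_3\to0,$$
in which $\partial_1\wedge v_3$ maps to $v_3$. By Step 1 and~\eqref{family}, the image of $\tau$ is spanned by the classes $z_{2,n}\in H_2(\Lt)$.

Lemma~\ref{seeds} shows that $a_{2,4},b_{2,5},c_{2,4}$ are non-zero in $H_2(\Lt)$. Since $Tz_{2,n+1}=z_{2,n}$, all $z_{2,n}$ are non-zero there. The weight of $z_{2,n}$ is $\lambda+\kappa\lambda^{n-1}$, where $\kappa$ equals $1+\lambda^{-2}$, $2+\lambda^{-2}$, $4$ for $z=a,b,c$. No ratio of two of these three numbers is a power of $\lambda=(1+\sqrt5)/2$. So the weights are distinct, and the $z_{2,n}$ are linearly independent.

Together with $\partial_1\wedge v_3$ they form a basis of $H_2(\Lt)$. By Subsection~\ref{hopf}, this proves b).

\medskip
Step 3. {\it Proof of a).} Consider a linear relation among the $z_{i,n}$ in $H_2(L)$. The map $\tau:H_2(L)\to H_2(\Lt)$ kills each $z_{2,n}$ and sends $z_{1,n}$ to $z_{2,n+1}$. By Step 2 the coefficients of the $z_{1,n}$ are zero. The map $\pi$ sends $z_{2,n}$ to $z_{2,n}$, so the other coefficients are zero too. With Step 1 this proves a).

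\medskip
Step 4. {\it Reduction of c) to a computation in $H_2(L)$.} Let $\mathbf F\supseteq F$ be the free restricted Lie algebra on $x_1,x_2$. Let $\rr$ and $\mathbf r$ be the kernels of $F\to L$ and $\mathbf F\to\mathbf L$. A homogeneous basis $\mathcal B$ of $\rr$, together with $\mathcal W$ and the $x_n$, is a basis of $F$. The $2^j$-th powers of these elements, $j\ge0$, form a basis of $\mathbf F$. Comparing with the basis of $\mathbf L$, we see that $\mathbf r$ has the basis
$$y^{2^j}\ \ (y\in\mathcal B,\ j\ge0),\qquad w^{2^j}\ \ (w\in\mathcal W,\ j\ge1),\qquad x_n^{2^j}\ \ (n\ge1,\ j\ge2).$$

The space $[\mathbf r,\mathbf F]$ is spanned by the commutators of these elements with $x_1,x_2$. For $y\in\mathbf r$ we have $[y^2,x_i]=[y,[y,x_i]]\in[\mathbf F,\rr]=[F,\rr]$. Modulo $[\mathbf r,\mathbf F]$, the space $\mathbf r^{[2]}$ is spanned by the squares of the basis elements. Consequently
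$$\mathbf r/(\mathbf r^{[2]}+[\mathbf r,\mathbf F])\cong H_2(L)/S\ \oplus\ \bigoplus_{w\in\mathcal W}kw^2\ \oplus\ \bigoplus_{n\ge1}kx_n^4,$$
where $S$ is spanned by the classes of all $[x_n^4,x_i]$ and $[w^2,x_i]$. It remains to show that $S$ is spanned by $a_{2,4}$, $b_{2,5}$ and the $c_{i,n}$.

\medskip
Step 5. {\it Computation of $S$.} For $n\ge i+2$ the class of $[x_n^4,x_i]$ is $c_{i,n}$. In the remaining cases, $[x_2^4,x_1]$ gives $t_1v_5\wedge v_2=a_{2,4}$, while $[x_3^4,x_2]$ gives $Dc_{1,3}=0$ and the others give zero.

The classes of the $[w^2,x_i]$ are $\varphi_i(w)=w\wedge[w,v_i]$, where $w$ now runs over the monomials different from all $v_n$. Let $S_0$ be the span of $b_{2,5}$ and all $c_{i,n}$. We show by induction on the degree that $\varphi_i(w)\in S_0$. The bidegree of $\varphi_i(w)$ has an even coordinate, whereas $b_{1,4}$ has bidegree $(3,5)$. So it is enough to prove that $\varphi_i(w)\in S_0+E$.

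If $w$ contains $t_0$, then $\varphi_i(w)\in E$. Otherwise $w=\tau u$ for a monomial $u$ of the same kind and of smaller degree. By~\eqref{v1},
$$\varphi_2(w)=\tau\varphi_1(u),\qquad\varphi_1(w)\equiv\tau(u\wedge Du)+\sigma\varphi_1(u)\pmod E.$$
Here $u\wedge Du\in E$ and $\tau E\subseteq S_0$. By Step 1, $\sigma$ and $\tau$ map $S_0$ into $S_0+E$. This completes the induction.

Finally, for $u=t_0t_1v_5$, Lemma~\ref{E} gives $u\wedge Du=b_{1,4}$ and $\varphi_1(u)=c_{1,3}$. Hence $\varphi_1(\tau u)=b_{2,5}+c_{1,4}$, since $E$ is zero in this bidegree. So $b_{2,5}\in S$ and $S=S_0+ka_{2,4}$, which proves c). \qed

\medskip
The shift lifts to the endomorphism $x_1\mapsto x_2\mapsto x_3$ of $F$ and of $\mathbf F$. The next corollary explains to what extent it produces the relations.

\begin{cor}
Let $p=2$. Neither $L$ nor $\mathbf L$ is defined by finitely many relations and their iterated shifts. However, $L$ has a finite endomorphic presentation in the sense of~\cite{Ba03}.
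\end{cor}

\begin{proof}
By Step 1, $\tau^2H_2(L)\subseteq E$. So the shifts of finitely many relations span a finite dimensional subspace of $H_2(L)$.

For $\mathbf L$, only $O(\log m)$ such shifts have a term of degree at most $m$. The number of squares $w^2$ of degree at most $m$ grows like a positive power of $m$, and all of them are needed.

For the last claim add generators $y_1,y_2$ with the fixed relations $y_i=x_i$, and let the endomorphism fix $y_1,y_2$. Iterate it on the first member of each of the six families, with the initial letter $x_i$ replaced by $y_i$.
\end{proof}

\section{Homology in arbitrary characteristic}

Now $p$ is any prime. Call a tuple of pairwise commuting homogeneous elements $y_1,\ldots,y_q\in\Lt$ {\it essential} if $y_1\wedge\ldots\wedge y_q$ is non-zero in $H_q(\Lt)$.

\begin{lemma}\label{ess}
The ideal $K$ contains an essential pair and an essential triple.
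\end{lemma}

\begin{proof}
We first find such tuples in $M$. For $p=2$, the pair $(t_1v_5,v_2)$ represents $a_{2,4}\ne0$. The commuting triple $(t_1v_5,v_2,t_1v_6)$ has bidegree $(3,9)$. A wedge of four basis elements of $\Lt$ with first coordinate 3 consists of $v_2$ and three of $\partial_1,v_3,v_4,t_1v_5$. Its second coordinate is at most 7, so our triple is not a boundary.

Let $p$ be odd and put $u_i=(\ad\partial_1)^iv_2$. Then $u_1,u_2\in O_1v_3$ commute. The cycle $u_1\wedge u_2$ has bidegree $(3,2)$, in which $\wedge^3M$ is zero. In bidegree $(2,2)$ the space $\wedge^2M$ is spanned by $u_0\wedge u_2$, which is not a cycle. Hence $u_1\wedge u_2$ is non-zero in $H_2(M)_{\partial_1}$, and $(u_1,u_2)$ is essential by Lemma~\ref{HS} a).

Setting $t_1=0$ and applying $\tau^{-1}$ gives a homomorphism $M\to\Lt$ that sends $\tau u_i$ to $u_i$. So $\tau u_1\wedge\tau u_2\ne0$ in $H_2(M)$, and $(\partial_1,\tau u_1,\tau u_2)$ is essential by the same lemma. The triple
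$$(v_2,\ t_1\tau^2u_1,\ t_1^{p-2}\tau^2u_2)$$
lies in $M$ and commutes. The map $T$ sends its wedge to $\partial_1\wedge\tau u_1\wedge\tau u_2$, so this triple is essential.

For any $p$, replace an essential tuple $(y_1,y_2,y_3)$ in $M$ by $(t_1\tau y_1,t_1^{p-2}\tau y_2,\tau y_3)$, omitting the last entry for a pair. The new tuple lies in $M$ by Lemma~\ref{branch} a); for $p=2$ we use that $y_1\in K$. It is essential, because $T$ sends its wedge to the old one. The second coordinate of the bidegree of a new entry equals the degree of the old entry. So after two such replacements all entries lie in $K$.
\end{proof}

\medskip\noindent
{\bf Proof of Main Theorem B.}

\medskip
Step 1. {\it Proof of a).} Write $n=q_1+\cdots+q_r$, where $q_s\in\{2,3\}$ and at most one $q_s$ equals 3. For $q=2,3$ fix an essential tuple $(y_{q,1},\ldots,y_{q,q})$ in $K$ and a homogeneous cocycle $\omega_q$ with value 1 on it. By Lemmas~\ref{branch} and~\ref{lift}, there is $m\ge n^2$ with $P_m\subseteq L$. Choose $m\le m_1<\cdots<m_r$.

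We form $r$ blocks of elements of $P_m$. The $s$-th block consists of
$$f_{s,j}\,\tau^{m_s}y_{q_s,j},\qquad1\le j\le q_s,$$
where the factors $t_1^{p-1},\ldots,t_{m_s}^{p-1}$ are distributed among the $f_{s,j}$, each used exactly once. For every pair of positions in different blocks we reserve its own index $i\le m$ and put $t_i^{p-1}$ in both positions. The other factors are distributed arbitrarily.

Elements of the same block commute by construction. Elements of different blocks commute because their coefficients in $O_m$ have product zero. Hence the wedge $\xi$ of all $n$ elements is a cycle.

By~\eqref{iterate}, the cocycle $\Omega_s=\omega_{q_s}\circ T^{m_s}$ has value 1 on the $s$-th block. It vanishes whenever two of its arguments come from different blocks, since $T^m$ already does. It also vanishes on the other blocks of the same size, since by~\eqref{weight} they have different weights. In the shuffle formula for the cup product only one term survives, so
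$$(\Omega_1\cup\cdots\cup\Omega_r)(\xi)=\pm1.$$
Thus $\xi\ne0$ in $H_n(\Lt)$. The entries of $\xi$ lie in $L$ and are fixed by $\pi$, so $\xi\ne0$ in $H_n(L)$ as well. The degree of $\xi$ tends to infinity with $m_r$, which proves a).

\medskip
Step 2. {\it Proof of b).} For $p=2$ this follows from Main Theorem A, so let $p$ be odd. Let $h_G(s)$ be the dimension of the part of $H_2(G)$ of weight at most $\lambda+s$. Since weight and degree differ by a bounded factor, it suffices to estimate $h_G$.

By Lemmas~\ref{HS} b), \ref{current}, \ref{branch} and~\ref{finforms}, the maps
$$H_2(\Lt)\leftarrow H_2(P_1)_{\Lt}\to(O_1\otimes\tau H_2(K))_{\Lt},\qquad H_2(K)_{\Lt}\to H_2(\Lt)$$
are almost isomorphisms preserving the weight. Put $H=H_2(K)$. The map $f\otimes\tau z\mapsto(\int f)z$ from $O_1\otimes\tau H$ onto $H$ has kernel $\partial_1(O_1\otimes\tau H)$. It sends $v_2\cdot(f\otimes\tau z)$ to
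$$\Big(\int f\Big)\,\partial_1\cdot z+f(0)\,v_2\cdot z.$$
Hence it induces an isomorphism $(O_1\otimes\tau H)_{\Lt}\cong H_{\Lt}$, which sends weight $\lambda+\lambda s$ to weight $\lambda+s$.

It follows that $h_{\Lt}(\lambda s)=h_{\Lt}(s)+C$ for a constant $C$ and all large $s$. By a) we have $C>0$. Therefore
$$h_{\Lt}(s)=C\log_\lambda s+O(1).$$

Now take $N$ as in Lemma~\ref{lift}. Then $k[\epsilon]\otimes N$ is an ideal of $L$ whose derived algebra has finite codimension. By the same lemmas, $H_2(L)$ and $(k[\epsilon]\otimes H_2(N))_L$ have the same dimension in all large weights. The latter space maps onto $H_2(N)_{\Lt}$, with kernel a quotient of $\epsilon\otimes H_2(N)_{\Lt}$. Since $H_2(N)_{\Lt}\to H_2(\Lt)$ is an almost isomorphism,
$$C\log_\lambda s-O(1)\le h_L(s)\le2C\log_\lambda s+O(1).$$

\medskip
Step 3. {\it Proof of c).} As $L$ maps onto $\Lt$, we may assume that $G=\Lt=F/\rr$. Define a homomorphism
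$$\psi:F\to(O_1\otimes F)\rtimes k\partial_1,\qquad x_1\mapsto\partial_1,\quad x_2\mapsto1\otimes x_1+t_1^{p-1}\otimes x_2.$$
By~\eqref{embed}, $\rr=\psi^{-1}(O_1\otimes\rr)$. Put $\rr_0=0$ and $\rr_{m+1}=\psi^{-1}(O_1\otimes\rr_m)$. This is an ascending chain of ideals contained in $\rr$.

Let $x\in\rr$ be non-zero of bidegree $(i,j)$. Then $i\ge1$, and the coordinates of $\psi(x)$ are elements of $\rr$ of degree $j<i+j$. By induction on the degree, $\rr=\bigcup_m\rr_m$.

The ideal of $F$ generated by $x_2$ has codimension one. On it, $\psi$ followed by $t_1\mapsto0$ is a homomorphism to $F$ that sends $x_2$ to $x_1$ and $(\ad x_1)^{p-1}x_2$ to $-x_2$. So it is onto, and it maps $\rr_{m+1}$ into $\rr_m$. By induction, $F/\rr_m$ has a subalgebra of codimension $m$ that maps onto $F$.

Let $A$ be a finitely presented Lie algebra mapping onto $\Lt=\varinjlim F/\rr_m$. The finitely many relations of $A$ allow us to lift this map to some $F/\rr_m$. After increasing $m$, the image of the lift contains both generators. Thus $A$ maps onto $F/\rr_m$, and c) follows. \qed

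\end{document}
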